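\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ebar}{\overline{\mathcal E}}
\newcommand{\Einv}{\overline{\mathcal E}{}^{\,\mathrm{inv}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}

\title{A short construction of the moduli of enriched structures and its compactification}
\author{Claude}
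\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biesel and Holmes proved that enriched structures on prestable curves have a fine moduli space, that this space is universal for N\'eron models of jacobians of regular curves, and that it is open in a proper moduli space of torsion free sheaves. We give a short proof of these three results, for the same moduli functors and over $\bZ$. A vanishing argument for global sections shows that each sheaf involved is determined by a factorisation of the smoothing parameters of the nodes. The moduli spaces can then be written down in coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a nodal curve over a separably closed field $k$. A regular smoothing $\cC$ of $C$ over $k[[z]]$ turns each irreducible component $C_v$ into a Cartier divisor, and Main\`o \cite{Mai} called the resulting tuple of line bundles $\cO_{\cC}(C_v)|_C$ an \emph{enriched structure}. Biesel and Holmes \cite{BH} extended this notion to families. Their line bundles are quotients of certain ideal sheaves pulled back from a versal family, and are required to have trivial tensor product. By allowing torsion free quotients, and replacing the tensor condition by the vanishing of some Fitting ideals, they also defined \emph{compactified enriched structures}. This gives two functors $\cE$ and $\Ebar$ over the stack $\fM$ of prestable curves, whose definitions we recall in Section~\ref{sec:def}.

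Our purpose is to give a short proof of their three main results. Call a morphism $T\to\fM$ \emph{non-degenerate} if $T$ is reduced and locally noetherian and the curve $C_T$ is smooth over a dense open of $T$. Call it \emph{1-aligned} if, at every geometric point, the smoothing parameters of the nodes on any one circuit of the dual graph generate the same ideal of the \'etale local ring.

\begin{theorem}[Biesel--Holmes]\label{thm:main}\leavevmode
\begin{enumerate}
\item The functor $\cE$ is represented by an algebraic space, separated and of finite type over $\fM$. On a curve over a separably closed field it gives Main\`o's enriched structures.
\item Both $\cE$ and the universal curve over it are smooth over $\bZ$. The morphism $\cE\to\fM$ is terminal among non-degenerate 1-aligned morphisms. It is also terminal among non-degenerate morphisms $T\to\fM$ such that $C_T$ is regular and its jacobian has a N\'eron model over $T$.
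\item The functor $\Ebar$ is represented by an algebraic space proper over $\fM$. The locus where all the torsion free sheaves are invertible is open, and is canonically isomorphic to $\cE$.
\end{enumerate}
\end{theorem}

The statements for stable marked curves follow by base change along the smooth morphism $\overline{\mathcal M}_{g,n}\to\fM$.

We treat the compactification first. In Section~\ref{sec:one} we show that each of the torsion free quotients amounts to a factorisation $\ell_e=tu_e$ of some smoothing parameters $\ell_e$. So $\Ebar$ is locally a closed subscheme of a product of projective spaces (Section~\ref{sec:proper}). When the $u_e$ are units, the Fitting condition and the tensor condition both say that these factorisations fit together on each block of the dual graph (Section~\ref{sec:compare}). This exhibits $\cE$ as an open part of $\Ebar$ and provides coordinates on it, from which we read off the remaining assertions in Sections~\ref{sec:neron} and~\ref{sec:fields}.

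\subsection{The example of the 2-gon}

Take a versal deformation of a curve with two components meeting in two nodes, with smoothing parameters $\ell_1,\ell_2$. The sheaf attached to the first component is given by a factorisation $(\ell_1,\ell_2)=t(u_1,u_2)$, that is, by a point $(u_1:u_2)$ of the blowup along $\ell_1=\ell_2=0$. The second component gives another point $(u_1':u_2')$. The only Fitting ideal which can be non-zero is $(u_1u_2'-u_2u_1')$. If all four coordinates are units, the tensor product of the two sheaves is the trivial bundle reglued at one node by $u_1u_2'/u_2u_1'$. Thus both conditions say that the two points are equal.

\subsection{Relation to earlier work}

In \cite{BH} the space $\cE$ is glued from subschemes of products of Quot schemes, indexed by contractions of the dual graph. It is compared with the space constructed by Holmes in \cite{HolUniv} by means of the smoothing results of \cite{Mai,EM}, a computation of tangent spaces, and Zariski's main theorem. The study of $\Ebar$ uses Faltings' local classification of torsion free sheaves \cite{Fal}. The comparison of $\cE$ with $\Ebar$ is made first when all smoothing parameters vanish, then over integral bases, and then in general by another tangent space argument. None of these steps is needed below, and we take only definitions from \cite{BH}.

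Several ideas do come from that paper. The statement of Proposition~\ref{prop:key} is the lemma by which Biesel and Holmes prove properness; we give it a different proof and make it the starting point. The cyclic module in Proposition~\ref{prop:fitting} and the matching of trivialisations in Proposition~\ref{prop:tensor} occur there in the case where all smoothing parameters vanish. Lemma~\ref{lem:jump}, a relative form of the classical injection $H^1(\Gamma,k^\times)\to\operatorname{Pic}C$, allows us to drop that hypothesis. The matrix in Lemma~\ref{lem:local} is the familiar matrix factorisation of a node, as in \cite{Fal}.

Abreu and Pacini \cite{AP} embed the fibres of Main\`o's compactification in products of projective spaces determined by the dual graph. The closest later work is that of Spelier \cite{Spe}, who defines a logarithmic moduli problem, identifies it with an open part of Holmes' space, and compactifies it by a smooth log blowup. Our coordinates on $\cE$ are in essence those of \cite{HolUniv} and \cite{Spe}. Spelier's objects are log structures, and to pass from Holmes' space to the functor $\cE$ of sheaves one needs Theorem~\ref{thm:main}(2). We work directly with the sheaves.

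As in \cite{BH}, the passage from alignment to N\'eron models rests on Holmes' criterion, which we quote as Theorem~\ref{thm:holmes}. It is used only for the last sentence of Theorem~\ref{thm:main}(2). We do not repeat the applications of Theorem~\ref{thm:main} given in \cite{BH}, such as those to Main\`o's blowup conjectures and to Caporaso's Picard stack.

\subsection{Conventions}

A \emph{curve} $\pi\colon C\to S$ is prestable: proper, flat and finitely presented, with connected nodal geometric fibres. Thus $\pi_*\cO_C=\cO_S$, and the smooth locus is schematically dense. A subscript $S$ on a sheaf denotes its pullback \emph{as a module}, even if the sheaf is an ideal. Two quotients of a sheaf are identified if they have the same kernel. We use two standard facts about finitely presented sheaves on finitely presented $S$-spaces.
\begin{enumerate}
\item[(F)] A map which has $S$-flat target and is injective on all fibres is injective with $S$-flat cokernel \cite[11.3.7]{EGA}.
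\item[(H)] If $F$ is an $S$-flat sheaf on a curve and has no non-zero global section on any geometric fibre, then $\pi_*F=0$ (cohomology and base change).
\end{enumerate}

\section{Defining the two moduli problems}\label{sec:def}

\subsection{Graphs}

Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. For a set $W$ of vertices, $W^c$ is its complement and $\partial W$ is the set of edges with exactly one end in $W$. We call $W$ a \emph{hemisphere} if $W$ and $W^c$ are non-empty and induce connected subgraphs. A \emph{vertex hemisphere} is the complement of a connected component of $\Gamma-v$, for some vertex $v$. (These correspond to the relative components of \cite{BH}.) The \emph{blocks} of $\Gamma$ are the classes of edges under the equivalence relation of being equal or lying on a common circuit.

\begin{lemma}\label{lem:graph}\leavevmode
\begin{enumerate}
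\item If $W$ is a hemisphere then $\partial W$ lies in a single block.
\item Let $B$ be a block which is not a loop. Deleting the edges of $B$ from $\Gamma$ leaves one connected component $W_{B,v}$ for each vertex $v$ of $B$. It is a hemisphere, and $\partial W_{B,v}$ is the set of edges of $B$ at $v$. The map $(B,v)\mapsto W_{B,v}$ is a bijection onto the set of vertex hemispheres.
\end{enumerate}
\end{lemma}

\begin{proof}
A path in $W$ and a path in $W^c$ complete any two edges of $\partial W$ to a circuit, which proves (1). No path avoiding the edges of $B$ joins two distinct vertices of $B$: a shortest such path, followed by a path in $B$, would be a circuit meeting two blocks. This gives the components and their boundaries. The graph $B-v$ is connected, as any two edges of $B$ at $v$ lie on a circuit. Hence $W_{B,v}^c$ is a component of $\Gamma-v$. Any component $G$ of $\Gamma-v$ arises in this way from the block of an edge joining $v$ to $G$. Finally $W_{B,v}$ determines $B$ through its boundary, and then determines $v$.
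\end{proof}

\subsection{Charts and controlled curves}

A \emph{chart} (a simple chart in \cite{BH}) is a smooth morphism $U\to\fM$ from an affine scheme with the following properties.
\begin{enumerate}
\item[(a)] The boundary divisor is cut out by a product of functions $\ell_e$, the \emph{labels}. Any $r\ge0$ of them cut out a non-empty connected subscheme, smooth over $\bZ$ and of codimension $r$.
\item[(b)] The irreducible components of the fibres of $C_U$ are geometrically irreducible, and the map from the non-smooth locus to $U$ is an immersion Zariski-locally on the source.
\end{enumerate}
By the deformation theory of nodal curves \cite[\S1]{DM}, every scheme smooth over $\fM$ has an \'etale cover by charts, and a chart looks as follows. The non-smooth locus is a disjoint union of sections over the divisors $\ell_e=0$. Near the section indexed by $e$, which we call the node $e$, the curve is \'etale-locally $xy=\ell_e$. The fibres over the \emph{deepest stratum}, where all labels vanish, have a common dual graph $\Gamma$ with edges $e$. The graph at any other point is obtained by contracting the edges whose labels do not vanish there. Likewise a smooth morphism of charts $U'\to U$ over $\fM$ contracts the edges whose labels become units, and pulls the other labels back to labels.

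For a set $D$ of edges, let $J_D=(\ell_e:e\in D)$ and let $Z_D\subseteq U$ be its zero scheme. Let $W$ be a hemisphere. Separating the branches at the nodes in $\partial W$ splits the curve over $Z_{\partial W}$ into two curves $Y_W$ and $Y_{W^c}$ over $Z_{\partial W}$. Indeed, the Stein factorisation of the separated curve is an \'etale double cover of the normal scheme $Z_{\partial W}$, and it is generically trivial by (b). We write $I_W$ for the ideal sheaf of $Y_W$ in $C_U$.

A morphism $S\to U$ is \emph{controlled} if there is a point $\fs\in S$ at which all labels vanish, such that every $p\in S$ has a generisation in common with $\fs$ at which the same labels vanish as at $p$. We then also call the curve $C_S$ controlled. In the language of \cite{BH}, $U$ is an immediate neighbourhood of $S$.

Every point of a locally noetherian $\fM$-scheme plays the role of $\fs$ in arbitrarily small \'etale neighbourhoods. To see this, lift to a chart, invert the labels which do not vanish at the point, and delete from the preimage of each $Z_D$ the irreducible components which miss the point. So an algebraic space locally of finite type over $\fM$ is determined by its values on controlled curves. We make no noetherian assumption on controlled $S$.

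\subsection{Enriched structures and compactified enriched structures}

\begin{definition}
Let $S\to U$ be controlled. An \emph{enriched structure} on $C_S$ is a family of invertible quotients $F_W$ of $I_{W,S}$, one for each vertex hemisphere $W$, such that $\bigotimes_WF_W$ is trivial locally on $S$.
\end{definition}

A finitely presented sheaf on $C_S$ is \emph{torsion free of rank 1} if it is $S$-flat and, on each geometric fibre, is invertible on the smooth locus and has no non-zero section supported at a node. For any $S\to U$, an \emph{enrichment datum} for a hemisphere $W$ is a torsion free rank 1 quotient $F_W$ of $I_{W,S}$ which on each fibre has the Euler characteristic of the structure sheaf.

\'Etale-locally on $S$ there is a section $\sigma$ of the smooth locus of $C_S$ which avoids $Y_{W^c}$. Since $I_W=\pi^*J_{\partial W}$ off $Y_{W^c}$, we obtain an invertible quotient
\[
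J_{\partial W,S}=\sigma^*I_{W,S}\longrightarrow\sigma^*F_W .
\]
Let $K_W$ be its kernel. Proposition~\ref{prop:key} will show that $K_W$ is independent of $\sigma$, so it is defined on all of $S$.

\begin{definition}
A family of enrichment data, one for each hemisphere, is \emph{compatible} if for every non-empty set $E$ of edges the module
\[
M_E=\operatorname{coker}\Big(\bigoplus_{\partial W\subseteq E}K_W\longrightarrow J_{E,S}\Big)
\]
has $\Fitt_0M_E=0$. If $S\to U$ is controlled, such a family is a \emph{compactified enriched structure} on $C_S$.
\end{definition}

If $T\to S$ is a morphism of controlled curves, we get a chart for $T$ by inverting the labels which are units on $T$. Its graph $\Gamma_T$ is a contraction of $\Gamma$. Structures of either kind are pulled back by assigning to a hemisphere of $\Gamma_T$ the pullback of the quotient attached to its preimage in $\Gamma$. For enriched structures this requires the preimages of vertex hemispheres to be vertex hemispheres, which we check in Theorem~\ref{thm:open}.

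The functors $\cE$ and $\Ebar$ are the \'etale sheaves determined by these values on controlled curves. We will construct algebraic spaces having these values, so the sheaf property and the independence of the chart need no separate proof.

\section{Enrichment data for a single hemisphere}\label{sec:one}

Fix a chart $U$ and an arbitrary morphism $S\to U$.

\subsection{Factorisations of the labels}

Let $D$ be a non-empty set of edges. The labels form a regular sequence on $U$, so $J_{D,S}$ has generators $[e]$ for $e\in D$ and relations $\ell_e[f]=\ell_f[e]$. The invertible quotients $\lambda\colon J_{D,S}\to L$ are the $S$-points of the projective $U$-scheme $\bP_D=\operatorname{Proj}\operatorname{Sym}J_D$.

Given a local generator $\tau$ of $L$, write $\lambda[e]=u_e\tau$. The $u_e$ generate the unit ideal and satisfy $\ell_eu_f=\ell_fu_e$. Hence there is a unique function $t$ with
\[
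\ell_e=tu_e\qquad(e\in D).
\]
Conversely, any such factorisation in which the $u_e$ generate the unit ideal defines a point of $\bP_D$. The natural map $J_{D,S}\to\cO_S$ sends $[e]$ to $tu_e$, so it kills $\ker\lambda$.

\begin{definition}
We call $\lambda$ a \emph{ratio} on $D$ if every $\lambda[e]$ generates $L$. Equivalently, a ratio is a global factorisation $\ell_e=tu_e$ with all $u_e$ units, up to the rescaling $(t,u_e)\mapsto(a^{-1}t,au_e)$ by a unit $a$.
\end{definition}

Ratios form an open subscheme of $\bP_D$. A ratio on $D$ restricts to a ratio on any non-empty subset of $D$.

\subsection{The sheaf attached to a factorisation}

Now fix a hemisphere $W$, and write $D=\partial W$, $J=J_D$, $I=I_W$, $Y=Y_W$ and $Y'=Y_{W^c}$. We keep the letters $Y,Y'$ after base change. The natural map $\pi^*J_S\to I_S$ lets us regard each $[e]$ as a global section of $I_S$ and of its quotients.

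\begin{lemma}\label{lem:fibre}
Let $S=\Spec k$ with $k$ algebraically closed, and let $F$ be a torsion free rank 1 quotient of $I_S$ on $C=C_S$.
\begin{enumerate}
\item We have $\chi(F)\ge\chi(\cO_C)$, with equality if the $[e]$ span a line in $H^0(F)$.
\item If equality holds, then $H^0(F(-\sigma))=0$ for every smooth point $\sigma\notin Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ maps outside $Z_D$ then $F=\cO_C$ and all is clear, so suppose it maps into $Z_D$. Let $F'\subseteq F$ be the subsheaf generated by the $[e]$. It is zero off $Y$ and equals $F$ off $Y'$, so it is a torsion free rank 1 sheaf on $Y$. Since $Y_W$ is flat over $Z_D$, the cokernel of $\pi^*J_S\to I_S$ is the ideal of $Y$ in $C$, namely $\cO_{Y'}(-D)$. This surjects onto $F/F'$, isomorphically at the generic points of $Y'$ and hence everywhere. We get an exact sequence
\[
0\longrightarrow F'\longrightarrow F\longrightarrow\cO_{Y'}(-D)\longrightarrow0,
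\]
whence $\chi(F)-\chi(\cO_C)=\chi(F')-\chi(\cO_Y)$.

A general $k$-linear combination of the $[e]$ is non-zero at each generic point of $Y$. It therefore gives an injection $\cO_Y\to F'$ with cokernel of finite length, which is surjective if the $[e]$ span a line. This proves (1), and shows that $F'\cong\cO_Y$ when equality holds. In that case $F(-\sigma)$ is an extension of $\cO_{Y'}(-D)$ by $\cO_Y(-\sigma)$. Neither has a non-zero section, as $Y$ and $Y'$ are connected and reduced.
\end{proof}

For a point $\lambda\colon J_S\to L$ of $\bP_D(S)$ we define
\[
F_\lambda=\operatorname{coker}\big(\pi^*\ker\lambda\longrightarrow I_S\big).
\]
Its formation commutes with base change, since $\lambda$ is locally split. There is an induced map $\pi^*L\to F_\lambda$, so a generator $\tau$ of $L$ gives a section of $F_\lambda$ with $[e]=u_e\tau$.

\begin{lemma}\label{lem:local}
The quotient $F_\lambda$ is an enrichment datum. In terms of $\tau$, $t$ and the $u_e$ it has the following description.
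\begin{enumerate}
\item Off $Y$ it is free on the image $\one$ of $1\in I$, and $\tau=t\one$.
\item Off $Y'$ it is free on $\tau$.
\item At a point of $Y\cap Y'$ on the node $e$, choose \'etale coordinates $xy=\ell_e$ on $C_U$ with $x$ vanishing on $Y$. Then $F_\lambda$ is generated by $\tau$ and the image $\xi$ of $x\in I$, with relations
\[
y\xi=u_e\tau,\qquad x\tau=t\xi .
\]
It is free on $\xi$ if $u_e$ is a unit at this point, and is not invertible otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Off $Y$ we have $I_S=\cO$, and $\ker\lambda$ maps to zero. Off $Y'$ we have $I_S=\pi^*J_S$. This gives (1) and (2).

In (3), the ideal $I$ is generated by the regular sequence consisting of $x$ and the $\ell_f$ for $f\in D\setminus\{e\}$, so its relations are the Koszul relations. Adding the redundant generator $[e]=y\xi$, we find that $I$ is the quotient of $\cO\xi\oplus\pi^*J$ by the relations $y\xi=[e]$ and $x[f]=\ell_f\xi$ for $f\in D$. In $F_\lambda$ these become $y\xi=u_e\tau$ and $u_f(x\tau-t\xi)=0$. Since the $u_f$ generate the unit ideal, this is the stated presentation. If $u_e$ is a unit, the first relation eliminates $\tau$ and implies the second.

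The matrix of relations
\[
\begin{pmatrix}y&-u_e\\-t&x\end{pmatrix}
\]
has determinant $xy-\ell_e$. So its cokernel over $\cO_S[x,y]/(xy-\ell_e)$ equals its cokernel over $\cO_S[x,y]$, where the matrix is injective on every fibre. By (F), the sheaf $F_\lambda$ is $S$-flat. On a geometric fibre with $t=u_e=0$ the cokernel is $k[x]\xi\oplus k[y]\tau$, which is torsion free but not invertible. Thus $F_\lambda$ is torsion free of rank 1. Its Euler characteristic is correct by Lemma~\ref{lem:fibre}(1), as $[e]=u_e\tau$.
\end{proof}

\begin{proposition}\label{prop:key}
The map $\lambda\mapsto F_\lambda$ is a bijection from $\bP_D(S)$ to the set of enrichment data for $W$. Pullback along any section $\sigma$ of the smooth locus avoiding $Y'$ is an inverse.
\end{proposition}

\begin{proof}
Both sides are \'etale sheaves in $S$, so we may assume that $\sigma$ exists. By Lemma~\ref{lem:local}(2), pullback along $\sigma$ recovers $\lambda$ from $F_\lambda$.

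Conversely, let $q\colon I_S\to F$ be an enrichment datum and put $\lambda=\sigma^*q$. The image in $F$ of a local section of $\ker\lambda$ vanishes along $\sigma$, so it is a section of $\pi_*F(-\sigma)$. This sheaf is zero by Lemma~\ref{lem:fibre}(2) and (H). Hence $q$ factors through a surjection $F_\lambda\to F$. On each geometric fibre its kernel is supported at the nodes, and so vanishes. By (F) it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:invertible}
If $\lambda$ is a ratio then $F_\lambda$ is invertible. The converse holds if $S\to U$ is controlled.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the sheaf $F_\lambda$ is invertible if and only if $\lambda$ is a ratio near each point of $S$ lying over $Z_D$. Suppose this holds and $S\to U$ is controlled. Let $p\in S$ be a point at which some label in $D$ is non-zero. Choose a common generisation $\eta$ of $p$ and $\fs$ at which the same labels vanish as at $p$. As $\lambda$ is a ratio near $\fs$, it is one at $\eta$. So all labels in $D$ are non-zero at $\eta$, hence at $p$, and therefore all $u_e$ are units at $p$.
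\end{proof}

\section{Representability and properness of the compactification}\label{sec:proper}

\begin{theorem}\label{thm:proper}
The functor $\Ebar$ is represented by an algebraic space proper over $\fM$. The locus $\Einv$ where all the $F_W$ are invertible is open.
\end{theorem}

\begin{proof}
Let $U$ be a chart. By Proposition~\ref{prop:key}, families of enrichment data on $U$-schemes are represented by the fibre product $\prod_W\bP_{\partial W}$ over $U$, and $K_W$ is the kernel of the corresponding quotient $\lambda_W$. The modules $M_E$ and their Fitting ideals commute with base change. So the compatible families are represented by a closed subscheme
\[
\Ebar_U\subseteq\prod_W\bP_{\partial W},
\]
which is projective over $U$. By Lemma~\ref{lem:local}, invertibility of the $F_W$ is an open condition on it.

Let $U'\to U$ be a smooth morphism of charts, with contraction $\Gamma\to\Gamma'$. The hemispheres of $\Gamma'$ correspond to the hemispheres $W$ of $\Gamma$ for which no edge of $\partial W$ is contracted, and their ideals $I_W$ and $J_{\partial W}$ correspond under pullback. For any other $W$, both ideals become trivial and $\bP_{\partial W}\times_UU'=U'$. If $E$ contains no contracted edge, then $M_E$ is the same for the two graphs. If it contains one, then $J_{E,S}=\cO_S$ for every $U'$-scheme $S$. Each $K_W$ maps to zero in $\cO_S$, so $M_E=\cO_S$ imposes no condition. Therefore
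\[
\Ebar_{U'}=\Ebar_U\times_UU'.
\]
These identifications only discard trivial factors, so they respect composition and the invertible loci. By smooth descent the $\Ebar_U$ glue to an algebraic space proper over $\fM$. Its points on a controlled $S\to U$ form the set $\Ebar_U(S)$ of compactified enriched structures. Taking for $U'$ an open subchart shows that they pull back as prescribed in Section~\ref{sec:def}.
\end{proof}

\section{Comparing the two compatibility conditions}\label{sec:compare}

Let $X_U$ be the $U$-scheme whose $S$-points consist of a ratio on each block $B$ of $\Gamma$:
\[
\ell_e=t_Bu_e\qquad(e\in B,\ u_e\text{ a unit}).
\]
By Lemma~\ref{lem:graph}(1), such a point induces a ratio on $\partial W$ for every hemisphere $W$. The ratios induced for the vertex hemispheres already determine the point. Indeed, they give $u_e/u_f$ for any two adjacent edges of a block, and blocks are connected.

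We show that each of the two compatibility conditions singles out exactly the families of ratios induced in this way. Here $S\to U$ is again arbitrary.

\subsection{The Fitting condition}

\begin{proposition}\label{prop:fitting}
Let $\lambda_W$ be a ratio on $\partial W$ for each hemisphere $W$. The family $(F_{\lambda_W})$ is compatible if and only if $(\lambda_W)$ is induced by a point of $X_U(S)$.
\end{proposition}

\begin{proof}
The kernel of a ratio is generated by the elements $u_e[f]-u_f[e]$. So for adjacent edges $e,f$ of a block $B$, the classes of $[e]$ and $[f]$ in $M_B$ differ by a unit. Hence each $[e]$ generates $M_B$. If the family is compatible, this cyclic module has zero Fitting ideal and so is free of rank 1. Then $J_{B,S}\to M_B$ is a ratio on $B$. If $\partial W\subseteq B$, its restriction to $\partial W$ kills $K_W$ and therefore equals $\lambda_W$.

Conversely, suppose the family is induced by $(t_B,u_e)$. Then $M_E$ has generators $[e]$ for $e\in E$. Its relations are the $\ell_e[f]-\ell_f[e]$, together with $u_e[f]-u_f[e]$ for certain pairs $e,f$ lying in a common block. Regard the $t_B$ and $u_e$ as indeterminates over $\bZ$, with $\ell_e=t_Bu_e$. Then $[e]\mapsto\ell_e$ is a non-zero solution of all these relations. So the minors of size $\#E$ of the relation matrix vanish identically, and $\Fitt_0M_E=0$.
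\end{proof}

\subsection{The tensor condition}

\begin{lemma}\label{lem:jump}
Let $C$ be a curve over a strictly henselian local ring $(R,\fm,k)$, and let $g$ be a function on its smooth locus. Suppose that each node $e$ of $C_k$ has an \'etale neighbourhood with coordinates $xy=\ell_e$, a unit $h_e$ on this neighbourhood, and a constant $c_e\in R$, such that
\[
g=h_e\ \text{ where $y$ is invertible},\qquad g=c_eh_e\ \text{ where $x$ is invertible}.
\]
If the edges with $c_e=1$ connect all vertices of the graph of $C_k$, then every $c_e$ is $1$.
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal generated by the $c_e-1$. By Nakayama's lemma we may replace $R$ by $R/\fm\fa$. Then $\fa$ is a $k$-vector space, and $\fa\cO_C=\fa\otimes_k\cO_{C_k}$ by flatness.

Modulo $\fa$, the functions $g$ and $h_e$ glue to a function on the whole curve, which must be constant. Lift this constant to $a\in R$ (if $\fa=R$, take $a=0$). Then $g-a$, $h_e-a$ and $c_eh_e-a$ are sections of $\fa\otimes_k\cO_{C_k}$. So $g-a$ extends to a regular $\fa$-valued function on the normalisation of $C_k$, and is constant on each component. Its values at the two points above $e$ differ by $h_e(e)(c_e-1)$, where $h_e(e)\in k^\times$. By the connectivity hypothesis all the constants agree. Hence all these differences vanish.
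\end{proof}

\begin{proposition}\label{prop:tensor}
Let $\lambda_W$ be a ratio on $\partial W$ for each vertex hemisphere $W$. The line bundle $N=\bigotimes_WF_{\lambda_W}$ is trivial locally on $S$ if and only if $(\lambda_W)$ is induced by a point of $X_U(S)$.
\end{proposition}

\begin{proof}\leavevmode

\noindent\textbf{Step 1: Normalising the ratios.}
Let $B$ be a block which is not a loop. Write the ratio for $W_{B,v}$ as $\ell_e=t_{B,v}u_{v,e}$, where $e$ runs over the edges of $B$ at $v$. Orient the edges, and for $e$ going from $v$ to $w$ put $c_e=u_{v,e}/u_{w,e}$. Rescaling one vertex at a time, we arrange that $c_e=1$ on a spanning tree of $B$. Then $t_{B,v}=t_B$ does not depend on $v$. A loop carries a unique ratio, and for it we put $c_e=1$.

The edges with $c_e=1$ now connect all vertices of $\Gamma$. If all $c_e$ are $1$, the family is induced by the point $(t_B,u_{v,e})$ of $X_U(S)$. Conversely, for an induced family we can make the above choices so that all $c_e$ are $1$.

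\medskip
\noindent\textbf{Step 2: A generator of $N$ on the smooth locus.}
Fix $B$ as above, and write $Y_v$, $F_v$, $\tau_v$, $\one_v$, $\xi_v$ for the objects of Lemma~\ref{lem:local} attached to $W_{B,v}$. The $Y_v$ cover the part of $C_S$ where $t_B=0$, and meet one another only in the nodes of $B$. Off $\bigcup_{w\ne v}Y_w$, the line bundle $\bigotimes_wF_w$ is generated by
\[
\tau_v\otimes\bigotimes_{w\ne v}\one_w .
\]
Two of these open sets overlap only where $t_B$ is invertible, and there both generators equal $t_B\bigotimes_w\one_w$. So they glue to a generator $n_B$ away from the nodes of $B$. The product $n=\bigotimes_Bn_B$ generates $N$ away from the nodes which are not loops.

\medskip
\noindent\textbf{Step 3: Behaviour at a node.}
Let $e\in B$ go from $v$ to $w$, and take coordinates $xy=\ell_e$ with $x$ vanishing on $Y_v$ and $y$ on $Y_w$. Near the node, $\bigotimes_rF_r$ is generated by $\xi_v\otimes\xi_w\otimes\bigotimes_{r\ne v,w}\one_r$. Where $y$ is invertible we have $\xi_v=u_{v,e}y^{-1}\tau_v$ and $\xi_w=y\one_w$, so this generator equals $u_{v,e}n_B$. Symmetrically it equals $u_{w,e}n_B$ where $x$ is invertible. Dividing by $u_{v,e}$ and tensoring with the $n_{B'}$ for $B'\ne B$, we get a local generator $m_e$ of $N$ with
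\[
n=m_e\ \text{ where $y$ is invertible},\qquad n=c_em_e\ \text{ where $x$ is invertible}.
\]
The same holds at a loop, with $m_e=n$.

\medskip
\noindent\textbf{Step 4: Conclusion.}
If all $c_e$ are $1$, then $n$ extends to a generator of $N$ on $C_S$. Conversely, suppose $N$ is trivial locally on $S$. Over the strict henselisation of $S$ at a point $p$, a trivialisation turns $n$ and the $m_e$ into functions as in Lemma~\ref{lem:jump}. The graph at $p$ is a contraction of $\Gamma$, so the connectivity hypothesis holds. Hence $c_e=1$ in $\cO_{S,p}$ whenever $\ell_e$ vanishes at $p$. If instead $\ell_e$ is a unit at $p$, then $u_{v,e}=\ell_e/t_B=u_{w,e}$ there. So all $c_e$ are $1$.
\end{proof}

\subsection{Enriched structures as an open subspace}

\begin{theorem}\label{thm:open}
Let $S\to U$ be controlled. Then the maps
\[
\Einv(S)\longleftarrow X_U(S)\longrightarrow\cE(S)
\]
which send a point to the induced families $(F_{\lambda_W})$ are bijections. Keeping only the vertex hemispheres gives an isomorphism $\Einv\to\cE$. In particular $\cE$ is represented by an algebraic space, separated and of finite type over $\fM$.
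\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:invertible}, invertible enrichment data for $W$ are the same as ratios on $\partial W$. So the left map is bijective by Proposition~\ref{prop:fitting}. The line bundles of an enriched structure have degree at least $0$ on each fibre by Lemma~\ref{lem:fibre}(1), and their degrees add up to $0$. So each of them is an enrichment datum, and the right map is bijective by Proposition~\ref{prop:tensor}.

It remains to consider pullback along a morphism $T\to S$ of controlled curves. If $\cE(S)$ is non-empty, the labels in each block differ by units on $S$. So $\Gamma_T$ is obtained by contracting whole blocks, and its blocks are the remaining ones. By Lemma~\ref{lem:graph}(2), the preimages of its vertex hemispheres are the $W_{B,v}$ for the remaining $B$. Thus the pullback of enriched structures is defined, and it commutes with the bijections $\Einv(S)\to\cE(S)$ because both pullbacks are given by the same rule. The last assertion now follows from Theorem~\ref{thm:proper}.
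\end{proof}

\section{Smoothness and the universal property}\label{sec:neron}

Normalise the ratio on each block by setting $u_e=1$ for one chosen edge. Then the $t_B$ and $u_e$ are functions on $X_U$.

\begin{proposition}\label{prop:smooth}
The morphism $(t_B)_B\colon X_U\to\prod_B\bA^1_\bZ$ is smooth at the points above the deepest stratum of $U$. Both $\cE$ and the universal curve over it are smooth over $\bZ$, and $\cE\to\fM$ is non-degenerate and 1-aligned.
\end{proposition}

\begin{proof}
By property (a) of a chart, the morphism $(\ell_e)_e\colon U\to\prod_e\bA^1_\bZ$ is smooth along the deepest stratum. Its base change along the map given by $\ell_e=t_Bu_e$ is
\[
(t_B,u_e)\colon X_U\longrightarrow\prod_B\big(\bA^1_\bZ\times\mathbb G_m^{\#B-1}\big).
\]
This proves the first assertion.

By Proposition~\ref{prop:fitting}, $X_U$ is the open subscheme of $\Ebar_U$ where all $\lambda_W$ are ratios. Hence $X_U\to\Einv=\cE$ is smooth. By Theorem~\ref{thm:open}, every geometric point of $\cE$ lifts to a point of some $X_U$ above the deepest stratum, so it suffices to work near such a point. There $X_U$ is smooth over $\bZ$, the locus $\prod_Bt_B\ne0$ of smooth curves is dense, and the labels in $B$ all generate $(t_B)$. At a node the curve is \'etale-locally $t_B=(u_e^{-1}x)y$, which is smooth over $\bZ$ by the first assertion.
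\end{proof}

\begin{theorem}\label{thm:aligned}
Every non-degenerate 1-aligned morphism $T\to\fM$ factors uniquely through $\cE$.
\end{theorem}

\begin{proof}
By descent we may assume that $T$ is a scheme. Each point of $T$ has arbitrarily small controlled \'etale neighbourhoods $S\to U$ on which the labels in each block generate the same ideal. The labels are non-zero-divisors on $S$, so each block carries exactly one ratio. Thus $\cE(S)=X_U(S)$ is a single point for all such $S$. Since $\cE$ is a sheaf, the same holds for $T$.
\end{proof}

So $\cE$ is the universal 1-aligned stack, denoted $\fM^1$ in \cite{BH}.

Let $T^\circ\subseteq T$ be a dense open over which a curve is smooth, and let $A/T^\circ$ be its jacobian. A \emph{N\'eron model} is a smooth separated algebraic space $\mathcal N/T$ extending $A$ such that, for every smooth $V\to T$, each $T^\circ$-morphism $V\times_TT^\circ\to A$ extends uniquely to a $T$-morphism $V\to\mathcal N$.

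\begin{theorem}[{Holmes \cite[Theorem 1.2]{HolNer}}]\label{thm:holmes}
Let $T$ be a regular scheme, and $C/T$ a curve which is smooth over a dense open of $T$, with $C$ regular. Its jacobian has a N\'eron model over $T$ if and only if, at each geometric point and for any two edges $e,f$ on a circuit, there are integers $a,b>0$ with $(\ell_e)^a=(\ell_f)^b$ in the \'etale local ring.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Only the last sentence remains to be proved. By Proposition~\ref{prop:smooth} and Theorem~\ref{thm:holmes}, the jacobian has a N\'eron model over every scheme smooth over $\cE$. N\'eron models are unique and commute with smooth base change, so these descend to one over $\cE$.

Now let $T\to\fM$ be non-degenerate, with $C_T$ regular and with a N\'eron model. Then $T$ is regular, because $C_T\to T$ is faithfully flat. Regularity of $C_T$ at a node $xy=\ell_e$ means that $\ell_e\in\fm\setminus\fm^2$ in the \'etale local ring of $T$, so $(\ell_e)$ is prime. The relations $(\ell_e)^a=(\ell_f)^b$ therefore give $(\ell_e)=(\ell_f)$. Thus $T\to\fM$ is 1-aligned, and Theorem~\ref{thm:aligned} applies.
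\end{proof}

\section{Relation to Main\`o's definition}\label{sec:fields}

The following statement completes the proof of Theorem~\ref{thm:main}. Its first part is the intrinsic form of Main\`o's definition used in \cite{BH}, and its second part is her original one.

\begin{theorem}
Let $C$ be a curve over a separably closed field $k$. The enriched structures on $C$ are in natural bijection with each of the following sets:
\begin{enumerate}
\item the families $(L_W)$ in $\operatorname{Pic}C$, indexed by the vertex hemispheres, such that $\bigotimes_WL_W$ is trivial and
\[
L_W|_{Y_W}\cong\cO_{Y_W}(\partial W),\qquad L_W|_{Y_{W^c}}\cong\cO_{Y_{W^c}}(-\partial W);
\]
\item the families $(\cO_{\cC}(C_v)|_C)_v$ in $\operatorname{Pic}C$ which arise from regular smoothings $\cC/k[[z]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a controlled morphism $\Spec k\to U$ classifying $C$, and use the notation of Section~\ref{sec:one}. A ratio on $D=\partial W$ is a tuple $(u_e)\in(k^\times)^D$ up to a common scalar, with $t=0$. By Lemma~\ref{lem:local}, the sections $\tau$ and $\one$ identify the restrictions of $F_\lambda$ to $Y$ and $Y'$ with $\cO_Y(D)$ and $\cO_{Y'}(-D)$. At the node $e$ these are glued by matching $u_e/y$ with $x$. Since $Y$ and $Y'$ are connected, line bundles with these restrictions are classified by their gluing data up to a common scalar. So each of them is $F_\lambda$ for exactly one ratio $\lambda$, which gives (1).

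A regular smoothing $\cC$ is classified by a $k[[z]]$-point of $U$ extending the given $k$-point, and all its labels are uniformisers. By Theorem~\ref{thm:aligned} it has a unique enriched structure. This consists of the ideal sheaves $\cO_{\cC}(-Y_W)$, because for each block $B$ other than a loop the divisors $Y_{W_{B,v}}$ add up to the principal divisor $C$. Every enriched structure on $C$ is the restriction of one of these. Indeed, by Proposition~\ref{prop:smooth} the corresponding $k$-point of $X_U$ extends to a $k[[z]]$-point with all $t_B=z$, which defines a regular smoothing.

Finally, the divisors $C$ and $Y_W$ generate the same group as the components $C_v$. To see this, note that $C_v=C-\sum_G(C-Y_{G^c})$, where $G$ runs over the components of $\Gamma-v$. So two smoothings give the same family in (1) if and only if they give the same family in (2).
\end{proof}

\end{document}
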